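\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ER}{\exists\R}
\newcommand{\ii}{\mathrm{i}}

\title{Flexibility of periodic graphs in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is hard for the existential theory of the reals to decide whether a doubly periodic graph has a flexible placement in the plane, when the lattice is allowed to deform. Hence, unless $\mathrm{NP}=\ER$, the characterizations by edge colorings that are known for finite graphs and for fixed lattices have no counterpart in this setting. We also disprove Dewar's conjecture that NBAC-colorings of type~3 guarantee flexibility, and we show that these colorings cannot be dropped from his necessary condition either. On the positive side, we characterize by colorings the graphs that can flex while changing the area of the fundamental domain. The proofs use valuations, which turn the points at infinity of a motion into colorings of the edges.
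\end{abstract}

\section*{Introduction}

A planar bar-and-joint framework that repeats itself under two independent translations may deform so that it stays periodic while its lattice changes. Borcea and Streinu~\cite{BS} developed the theory of such deformations, and Malestein and Theran~\cite{MT} determined which graphs admit them when the joints are in generic position. A generically rigid graph may still move when its joints are in special position. One would therefore like to know which graphs have at least one flexible placement.

For finite graphs the answer is due to Grasegger, Legersk\'y, and Schicho~\cite{GLS}. A connected graph has a flexible placement with nonzero edge lengths if and only if its edges can be colored red and blue, using both colors, so that no cycle has exactly one edge of some color. The problem thus lies in NP, and it is NP-complete~\cite{Gar}. Dewar~\cite{Dew} introduced the periodic version of these colorings, called NBAC-colorings. He obtained similar characterizations when the lattice is fixed, and when there is only one period.

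The remaining case, that of two periods and a deformable lattice, was left open. For it, Dewar proved that a flexible graph has an NBAC-coloring of one of four kinds: fixed lattice, type~1, type~2, or type~3. He constructed flexible placements from colorings of the first three kinds, and conjectured that this is possible for type~3 too. That would have completed the characterization.

The goal of this paper is to settle the remaining case. Our main result (Theorem~\ref{thm:main}) shows that it is of a different nature from the others.

\begin{theoremnonum}
From an integer polynomial~$f$ of degree at most four, with coefficients written in unary, one can construct in polynomial time a connected doubly periodic graph that has a flexible placement if and only if $f$ has a real zero. In particular, flexibility of doubly periodic graphs is $\ER$-hard. The constructed graphs have no NBAC-coloring of fixed lattice type, of type~1, or of type~2.
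\end{theoremnonum}

Here $\ER$ is the class of problems that reduce in polynomial time to the solvability of polynomial equations over~$\R$. So flexibility is not equivalent to the existence of any combinatorial object that can be checked in polynomial time, unless $\mathrm{NP}=\ER$. Two further statements need no assumption on complexity classes. First, the theorem shows that type~3 cannot be removed from Dewar's necessary condition. Second, a graph with eight vertex orbits refutes his conjecture (Proposition~\ref{prop:example}). In contrast, colorings do decide whether the area of the fundamental domain can change (Theorem~\ref{thm:area}).

Linkages have been used to evaluate polynomials since Kempe~\cite{Kem}, and several questions about a given linkage are known to be $\ER$-hard~\cite{Sch}. The difficulty in our problem is that neither lengths nor positions are given. The graph alone has to force the intended mechanism, and it has to rule out all degenerate ones.

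To see how a graph can do this, consider a moving quadrilateral. Its sides are $c_1u_1,\dots,c_4u_4$, where the $c_i$ are complex constants and the $u_i$ are functions of time with values on the unit circle. If $\sum c_iu_i=0$ is the only linear relation among the~$u_i$, then every other quadrilateral whose sides turn in the same way is similar to the first one. So one side determines the opposite side through multiplication by a constant. Going through three such families of quadrilaterals and back to the start, we multiply a vector by a number~$\xi$ of modulus one. These numbers will be our unknowns. To force this structure we examine the motion at its points at infinity, each of which colors the graph. We arrange that very few colorings exist, and this determines the zeros and poles of the functions~$u_i$. The requirement that the lattice does not collapse then excludes the degenerate motions.

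The paper is structured as follows. Section~\ref{sec:colorings} introduces periodic graphs, relates valuations to colorings, and proves the result on the area. Section~\ref{sec:hardness} constructs the graphs of the main result, proves it, and ends with the counterexample.

\section{Isotropic coordinates and colorings}
\label{sec:colorings}

We identify the plane with~$\C$ and treat a point and its conjugate as independent coordinates. A squared length then becomes a product, so a valuation separates the edges into two colors (Lemma~\ref{lem:valuation}). This technique comes from~\cite{GLS}, and its periodic form from~\cite{Dew}. We include the proofs of what we need. Throughout, $\alpha=(1,0)$ and $\beta=(0,1)$.

\begin{definition}
A \emph{periodic graph} is a connected simple graph $G=(V,E)$ with a free action $v\mapsto v+\gamma$ of~$\Z^2$ that has finitely many orbits of vertices and of edges. A \emph{placement} consists of a map $p\colon V\to\C$ and an additive map $L\colon\Z^2\to\C$ such that
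\begin{itemize}
\item $p(v+\gamma)=p(v)+L(\gamma)$ for all $v$ and $\gamma$;
\item adjacent vertices have different images;
\item the \emph{area} $A=\bigl|\operatorname{Im}\bigl(L(\alpha)\overline{L(\beta)}\bigr)\bigr|$ is nonzero.
\end{itemize}
A \emph{flex} is a continuous path of placements that have the same edge lengths and are not all congruent. The graph is \emph{flexible} if it has a flex.
\end{definition}

As the input of an algorithm, a periodic graph is given by its finite quotient, with edges labeled by elements of~$\Z^2$. We say that a walk from $v$ to $v+\gamma$ has \emph{gain}~$\gamma$.

\begin{definition}
A \emph{coloring} is a $\Z^2$-invariant map $E\to\{\text{red},\text{blue}\}$. It satisfies the \emph{cycle condition} if no closed walk has exactly one red step or exactly one blue step. If moreover both colors occur, it is an \emph{NBAC-coloring}.

Let $R$ and $B$ be linear subspaces of~$\Q^2$. A coloring is \emph{$(R,B)$-admissible} if the following holds for every walk that has a gain~$\gamma$:
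\begin{itemize}
\item if all steps are red then $\gamma\in R$, and if exactly one step is blue then $\gamma\notin R$;
\item if all steps are blue then $\gamma\in B$, and if exactly one step is red then $\gamma\notin B$.
\end{itemize}
Admissible colorings satisfy the cycle condition. An $(R,B)$-admissible NBAC-coloring is named as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
fixed lattice type & $\{R,B\}=\{0,\Q^2\}$\\
type 1 & $R=B=0$\\
type 2 & $R$ and $B$ are two different lines, or a line and $0$\\
type 3 & $R=B$ is a line\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

\begin{remark}
In~\cite{Dew} the types are defined in terms of gain graphs and subgroups of~$\Z^2$. Our negative results hold in either language. We exclude the first three kinds by finding a red walk and a blue walk with the same nonzero gain, and our coloring of type~3 belongs to the subgroup~$\Z\alpha$.
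\end{remark}

\begin{definition}
Let $K$ be a field of characteristic zero. A \emph{$K$-placement} consists of maps $z,w\colon V\to K$ and $\Q$-linear maps $z,w\colon\Q^2\to K$ such that $z(v+\gamma)=z(v)+z(\gamma)$ and $w(v+\gamma)=w(v)+w(\gamma)$. For an oriented edge $e=(v,v')$ we set $z_e=z(v')-z(v)$ and $w_e=w(v')-w(v)$. We also set
\[
 \lambda_e=z_ew_e,\qquad \Delta=z(\alpha)w(\beta)-z(\beta)w(\alpha).
\]
\end{definition}

A placement gives a $\C$-placement with $z=p$ and $w=\bar p$. In that case $\lambda_e$ is the squared length of~$e$, and $\Delta^2=-4A^2$.

In the next two lemmas we fix a $K$-placement and a valuation~$\nu$ of~$K$ that vanishes on $\Q\setminus\{0\}$ and on all~$\lambda_e$.

\begin{lemma}
\label{lem:valuation}
Let $\tau$ be an element of the value group. Color $e$ red if $\nu(z_e)>\tau$, and blue otherwise. This coloring is $(R_\tau,B_\tau)$-admissible, where
\[
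 R_\tau=\{\gamma\in\Q^2\mid \nu(z(\gamma))>\tau\},\qquad
 B_\tau=\{\gamma\in\Q^2\mid \nu(w(\gamma))\ge-\tau\}.
\]
\end{lemma}
\begin{proof}
Along a walk of gain~$\gamma$ the elements $z_e$ add up to~$z(\gamma)$. If all steps are red, the sum has valuation greater than~$\tau$. If exactly one step is blue, that step alone has the least valuation, so the sum has valuation at most~$\tau$. Since $\nu(w_e)=-\nu(z_e)$, an edge is blue exactly when $\nu(w_e)\ge-\tau$. The same argument applied to~$w$ gives the two remaining conditions.
\end{proof}

\begin{lemma}
\label{lem:pole}
If $\nu(\Delta)<0$, then $G$ has an NBAC-coloring of type~1 or~2.
\end{lemma}
\begin{proof}
It is enough to find $\tau$ such that $R_\tau$ and $B_\tau$ are proper subspaces with zero intersection. Both colors then occur, because $G$ is connected and so has walks of every gain.

Let $a$ and $b$ be the least values of $\nu\circ z$ and $\nu\circ w$ on~$\Q^2$. Then $a+b\le\nu(\Delta)<0$, so $R_a$ and $B_a$ are proper. If they meet in zero we are done. Otherwise, take a basis $\gamma_1,\gamma_2$ of~$\Q^2$ with $\gamma_1\in R_a\cap B_a$. Then $\nu(z(\gamma_2))=a$, and therefore $\nu\bigl(z(\gamma_2)w(\gamma_1)\bigr)\ge0$. Since $\Delta$ is a rational multiple of $z(\gamma_1)w(\gamma_2)-z(\gamma_2)w(\gamma_1)$, we get
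\[
 \nu(z(\gamma_1))+\nu(w(\gamma_2))<0.
\]
Take $\tau=\nu(z(\gamma_1))$. On nonzero vectors $\nu\circ z$ takes only the values $a$ and~$\tau$, with $a<\tau$, so $R_\tau=0$. The displayed inequality says that $\gamma_2\notin B_\tau$.
\end{proof}

This yields a planar periodic analogue of the bellows theorem. The passage from valuations to a monic equation is the one used by Connelly, Sabitov, and Walz~\cite{CSW}. The motion in the last step of the proof is the grid motion of~\cite{GLS,Dew}.

\begin{theorem}
\label{thm:area}
For a periodic graph $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] The area is constant along every flex of~$G$.
\item[(b)] $G$ has no NBAC-coloring of type~1 or~2.
\item[(c)] There is a monic polynomial, whose coefficients are Laurent polynomials over~$\Q$ in the squared edge lengths, that vanishes at~$A^2$ for every placement of~$G$.
\end{enumerate}
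\end{theorem}
\begin{proof}
Assume (b). Consider the $K$-placement in which the values of $z$ and $w$ at $\alpha$, at~$\beta$, and at one vertex of each orbit are independent variables generating $K$ over~$\Q$. By Lemma~\ref{lem:pole}, every valuation ring of~$K$ that contains $\Q[\lambda_e^{\pm1}\mid e\in E]$ also contains~$\Delta$. The intersection of these valuation rings is the integral closure of that subring \cite[Corollary~5.22]{AM}. So $-\Delta^2/4$ is integral over it, which gives~(c). By continuity, (c) implies~(a).

Finally, suppose that (b) fails, and take an $(R,B)$-admissible coloring of type~1 or~2. Choose a basis $\gamma_1,\gamma_2$ of~$\Q^2$ with $R\subseteq\Q\gamma_1$ and $B\subseteq\Q\gamma_2$. Define $\Q$-linear maps $L_r,L_b\colon\Q^2\to\R$ by
\[
 L_r(\gamma_1)=1,\quad L_r(\gamma_2)=\eta,\qquad
 L_b(\gamma_1)=\eta',\quad L_b(\gamma_2)=1,
\]
where $\eta,\eta'\in\{0,\sqrt2\}$ are chosen so that $\ker L_r=B$ and $\ker L_b=R$.

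Let $C_1,\dots,C_m$ represent the orbits of connected components of the red spanning subgraph. Choose numbers $c_1,\dots,c_m$ that are distinct modulo $L_b(\Z^2)$, and let $p_b$ take the value $c_i+L_b(\gamma)$ on $C_i+\gamma$. This is well defined because red gains lie in~$R$. If $p_b$ took the same value at both ends of a blue edge, there would be a walk with exactly one blue step and gain in~$R$. So $p_b$ separates the ends of an edge if and only if that edge is blue. Define $p_r$ in the same way, with the colors exchanged.

The maps $p_r+\ii e^{\ii\theta}p_b$ have nonzero edge lengths that do not depend on~$\theta$. Their area is a nonzero constant times $|(1-\eta\eta')\cos\theta|$. For small~$\theta$ they form a flex that violates~(a).
\end{proof}

To apply Lemma~\ref{lem:valuation} to an arbitrary flex, we first make the flex algebraic.

\begin{lemma}
\label{lem:curve}
Let $G$ be flexible and let $e_0$ be an oriented edge. Then $G$ has a real-analytic flex~$p$ such that the values of $z=p$ and $w=\bar p$ generate a function field~$K$ of one variable over~$\C$. Moreover, $z_{e_0}$ is constant and some $z_e$ is not.
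\end{lemma}
\begin{proof}
Fix the edge lengths of a flex. Consider the placements with these lengths that send the tail of~$e_0$ to zero and its head to the positive real axis. They form an infinite semialgebraic set. Every semialgebraic set is a finite union of Nash manifolds, each Nash diffeomorphic to an open cube \cite[Proposition~2.9.10]{BCR}. So our set contains a nonconstant analytic arc whose coordinates are algebraic functions of the parameter. Since $G$ is connected, every value of~$z$ is a sum of edge vectors, and hence some edge vector is nonconstant.
\end{proof}

By a \emph{place} of such a field we mean a discrete valuation that is trivial on~$\C$. Recall that every nonconstant element of~$K$ has both a zero and a pole.

\section{Cubes of quadrilaterals and hardness}
\label{sec:hardness}

This section is devoted to the proof of the main result. We first describe the graph (Definitions~\ref{def:frame} and~\ref{def:graph}) and restrict its colorings (Lemma~\ref{lem:colorings}). From this we deduce that every flex solves a given equation (Lemma~\ref{lem:sound}). Then we show that a solution produces a flex (Lemma~\ref{lem:complete}).

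\begin{theorem}
\label{thm:main}
Let $f\in\Z[X_1,\dots,X_m]$ have degree at most four, with coefficients written in unary. One can construct in polynomial time a periodic graph~$G_f$ such that
\begin{enumerate}
\item[(a)] $G_f$ is flexible if and only if $f$ has a zero in~$\R^m$;
\item[(b)] in every NBAC-coloring of~$G_f$ there are a red walk and a blue walk with the same nonzero gain.
\end{enumerate}
Hence it is $\ER$-hard to decide whether a periodic graph is flexible, even among graphs that have no NBAC-coloring of fixed lattice type, of type~1, or of type~2.
\end{theorem}

The last sentence follows from (a) and~(b), because deciding whether such an~$f$ has a real zero is $\ER$-complete (see~\cite{SS}). Unary coefficients are no restriction: one may take for~$f$ a sum of squares of expressions $X_a+X_b-X_c$, $X_aX_b-X_c$, and $X_a-1$.

We start with the building blocks. A \emph{book} is a finite graph with at least three vertices, two of which, $o$ and~$o'$, are adjacent to each other and to all the others. An \emph{arrow} is an ordered pair of vertices of a book. To add a \emph{new arrow} means to add two vertices, join each of them to $o$ and~$o'$, and take the pair that they form. For a \emph{new edge} we also join the two vertices to each other.

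\begin{lemma}
\label{lem:product}
Suppose that a red and blue coloring of a Cartesian product of books satisfies the cycle condition. Then all edges in the direction of a given factor have the same color.
\end{lemma}
\begin{proof}
Triangles are monochromatic. In a book, an edge $xy$ with $x,y\notin\{o,o'\}$ lies in the triangle $xyo$, and every other edge lies in a triangle with~$oo'$. So every copy of a factor is monochromatic.

Suppose that two neighboring copies of a factor have different colors. Every $4$-cycle has an even number of red edges. So the edges joining the two copies at adjacent vertices of the book have different colors. This is impossible at the three vertices of a triangle. The claim follows because the product of the other factors is connected.
\end{proof}

Fix an integer $k\ge1$. We regard the subsets $I\subseteq\{1,2,3,4\}$ as the vertices of a four-dimensional cube, and we write $12$ for $\{1,2\}$ and so on. A \emph{square} is a two-dimensional face of this cube. The sets $\emptyset$, $12$, $34$, and $1234$ are called \emph{shared}.

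\begin{definition}
\label{def:frame}
For $1\le j\le k$ and each~$I$, let $H_{j,I}$ be a book. If $I$ is shared, this is the same book~$H_I$ for all~$j$. Let $F_j$ be the Cartesian product of the sixteen books~$H_{j,I}$. Each $F_j$ contains the product of the four shared books, with all other coordinates equal to~$o$. Let $F$ be the union of the graphs~$F_j$, glued along this common subgraph.

A \emph{rule} consists of an index~$j$, a \emph{support}~$S$ of at most five vertices of the cube, an arrow~$d_I$ of~$H_{j,I}$ for each $I\in S$, and a gain $\gamma\in\Z^2$. For each rule we pick a set $I^*\notin S$ that is not shared, and we add a new vertex~$h$ to the book~$H_{j,I^*}$. Let $x$ be the vertex of~$F_j$ whose coordinates are the tail of~$d_I$ for $I\in S$, the vertex~$h$ for~$I^*$, and $o$ otherwise. Define $y$ in the same way, with heads in place of tails. To \emph{impose} the rule is to identify, in the graph $F\times\Z^2$ made of disjoint copies of~$F$, the vertex $(y,\eta)$ with $(x,\eta+\gamma)$ for all~$\eta$. Repeated edges are merged.
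\end{definition}

Informally, a rule says that its arrows add up to the period~$\gamma$. The extra vertices~$h$ ensure that different rules involve disjoint pairs $\{x,y\}$.

Let $P$ and $Q$ be Laurent polynomials in $\xi_1,\dots,\xi_k$. Each is given as a nonempty sum of signed nonempty words in the letters~$\xi_j^{\pm1}$.

\begin{definition}
\label{def:graph}
We start with books that are triangles and enlarge them as described below. The graph $G(P,Q)$ is obtained from the resulting $F\times\Z^2$ by imposing all the listed rules. Except in~(L), all gains are zero.
\begin{enumerate}
\item[(L)] For $j=1$, four rules made of new edges: two of gain~$\alpha$, with supports $\{\emptyset,34\}$ and $\{12,1234\}$, and two of gain~$\beta$, with supports $\{\emptyset,12\}$ and $\{34,1234\}$.

\item[(S)] For each $j$ and each square, a rule made of four new edges with that square as its support.

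\item[(T)] For each $j$ and all distinct $a,b,c\in\{1,2,3,4\}$, a rule with a new edge at~$a$ and new arrows at $\emptyset$, $c$, $ab$, $abc$. For each~$j$, one more rule with a new edge at~$1$ and new arrows at $\emptyset$, $12$, $13$, $23$.

\item[(M)] Given arrows $d,d'$ of~$H_\emptyset$, we write $d\to_j d'$ for the following three rules of index~$j$. Here $d_1$ and $d_2$ are new arrows at $12$ and~$13$, and all unspecified arrows are new as well.
\[
\begin{array}{ll}
\text{support }\{\emptyset,1,2,12\}, & \text{using } d \text{ and } d_1;\\
\text{support }\{1,12,13,123\}, & \text{using } d_1 \text{ and } d_2;\\
\text{support }\{\emptyset,1,3,13\}, & \text{using } d_2 \text{ and } d'.
\end{array}
\]
Add one new edge $e_*$ to~$H_\emptyset$. To \emph{attach} a word $\xi_{j_1}^{\pm1}\cdots\xi_{j_r}^{\pm1}$ to an arrow~$d$ of~$H_\emptyset$, put $d^0=e_*$ and $d^r=d$, and add new arrows $d^1,\dots,d^{r-1}$ to~$H_\emptyset$. Impose $d^{i-1}\to_{j_i}d^i$ if the $i$-th exponent is positive, and $d^i\to_{j_i}d^{i-1}$ otherwise.

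If $P$ has $N$ terms, add new vertices $v_0,\dots,v_{N-1}$ to~$H_\emptyset$ and set $v_N=v_0$. Attach the $i$-th word of~$P$ to $(v_{i-1},v_i)$ if its sign is positive, and to $(v_i,v_{i-1})$ otherwise. Do the same for the $N'$ terms of~$Q$ with distinct new vertices $v'_0,\dots,v'_{N'}$, and join $v'_0$ to~$v'_{N'}$ by an edge.
\end{enumerate}
\end{definition}

In every rule the vertices $x$ and $y$ differ in at least two coordinates, so they are distinct and not adjacent. Thus $G(P,Q)$ has no loops, and $\Z^2$ acts freely on it. It is connected because $F$ is connected and the gains in~(L) generate~$\Z^2$. Each $F_j$ has only sixteen factors, so the construction takes polynomial time.

For the next lemmas we write $G=G(P,Q)$, and we identify the edges of~$F$ with their images in~$G$.

\begin{lemma}
\label{lem:colorings}
Consider a coloring of $G$ that satisfies the cycle condition. The color of an edge of~$F_j$ depends only on~$j$ and on its direction~$I$. For fixed~$j$, the red directions form the empty set, the whole cube, or a facet of the cube. If both colors occur in~$G$, then there are a red walk and a blue walk that both have gain~$\alpha$ or both have gain~$\beta$.
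\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:product}. A rule gives a walk with the gain of that rule: we go from $x$ to~$y$ by changing one coordinate at a time. If an arrow is an edge, we traverse it in a single step.

By~(S), every square has an even number of red vertices. So the color is an affine function on the cube $(\Z/2\Z)^4$. In other words, it is determined by the parity of $|I\cap J|$ for some set~$J$. If $|J|$ is two or three, choose $a,b\in J$ and $c\notin J$. Then $\emptyset$, $c$, $ab$, and $abc$ have one color and $a$ has the other. The corresponding rule in~(T) violates the cycle condition. If $|J|=4$, the last rule in~(T) does so. Hence $|J|\le1$, which is the second claim.

All graphs $F_j$ have the direction~$\emptyset$ in common. So if both colors occur in~$G$, they both occur in some~$F_j$. If the set $J$ for that index is $\{1\}$ or~$\{2\}$, then the shared directions $\emptyset$ and~$34$ have one color, while $12$ and~$1234$ have the other. The two rules of gain~$\alpha$ give the required walks. If $J$ is $\{3\}$ or~$\{4\}$, we use the two rules of gain~$\beta$.
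\end{proof}

Now suppose that $G$ is flexible. Apply Lemma~\ref{lem:curve} with $e_0=e_*$. For each~$j$ and each $a\in\{1,2,3,4\}$, pick an edge~$e$ of~$F_j$ in direction~$a$, and define the following elements of~$K$:
\[
 f_{j,a}=\frac{z_e}{|z_e|},\qquad u_{j,I}=\prod_{a\in I}f_{j,a}.
\]
They have modulus one along the flex.

\begin{lemma}
\label{lem:structure}
For each $j$, the following hold.
\begin{enumerate}
\item[(a)] At every place of~$K$, at most one of $f_{j,1},\dots,f_{j,4}$ has a zero or a pole.
\item[(b)] If $e$ is an edge of~$F_j$ in direction~$I$, then $z_e$ is a nonzero constant times~$u_{j,I}$.
\item[(c)] None of $f_{j,1},\dots,f_{j,4}$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ be a place. Lemmas~\ref{lem:valuation} and~\ref{lem:colorings} apply for every threshold~$\tau$. So $\nu(z_e)$ is a function $\nu_j(I)$ of the direction of~$e$, and each set $\{I\mid\nu_j(I)>\tau\}$ is empty, the whole cube, or a facet. These sets are nested, while distinct facets are not. Hence $\nu_j$ depends on at most one coordinate of the cube. Also $\nu_j(\emptyset)=0$, because $z_{e_*}$ is constant. This proves~(a), and it shows that $\nu(z_e)=\nu(u_{j,I})$. A function without zeros and poles is constant, which proves~(b).

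By (b), the functions $u_{j,12}$ and $u_{j,34}$ are independent of~$j$ up to constant factors. By~(a), each of them is constant only if both of its factors are. Some edge vector is nonconstant, so they are not both constant. The rules of gain~$\alpha$ give
\[
 z(\alpha)\in\bigl(\C+\C u_{1,34}\bigr)\cap u_{1,12}\bigl(\C+\C u_{1,34}\bigr).
\]
If $u_{1,34}$ were constant, then $u_{1,12}$ would be nonconstant, and we would get $z(\alpha)=0$. This is impossible because the area is nonzero. In the same way, the rules of gain~$\beta$ show that $u_{1,12}$ is nonconstant.

So for each $j$ there are two indices $a,b$ such that $f_{j,a}$ and $f_{j,b}$ are nonconstant. Suppose that $f_{j,c}$ is constant. The rule in~(T) for $a,b,c$ then gives an equation
\[
 f_{j,a}=\kappa+\kappa'f_{j,a}f_{j,b}\qquad\text{with }\kappa,\kappa'\in\C.
\]
At a pole of $f_{j,b}$ the function $f_{j,a}$ is finite and nonzero, so $\kappa'=0$. Then $f_{j,a}$ is constant, a contradiction.
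\end{proof}

\begin{lemma}
\label{lem:square}
For each $j$ and each square, the four functions $u_{j,I}$ at its vertices satisfy exactly one nontrivial linear relation over~$\C$, up to a scalar. All its coefficients are nonzero, and those at opposite vertices have the same modulus.
\end{lemma}
\begin{proof}
A nontrivial relation exists by~(S). After dividing by one of the functions and dropping the index~$j$, any such relation reads
\[
 c_0+c_af_a+c_bf_b+c_{ab}f_af_b=0.
\]
Suppose that $c_{ab}=0$. By Lemma~\ref{lem:structure}, a pole of~$f_a$ forces $c_a=0$, and a pole of~$f_b$ forces $c_b=0$. Then the relation is trivial. The other three coefficients are treated in the same way, after replacing $f_a$ or~$f_b$ or both by their inverses. So no coefficient vanishes, and this implies uniqueness.

Conjugate the relation and multiply it by~$f_af_b$. By uniqueness,
\[
 (\bar c_{ab},\bar c_b,\bar c_a,\bar c_0)=\kappa\,(c_0,c_a,c_b,c_{ab})
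\]
for some $\kappa\in\C$. Comparing norms gives $|\kappa|=1$.
\end{proof}

\begin{lemma}
\label{lem:sound}
If $G(P,Q)$ is flexible, then there are complex numbers $\xi_1,\dots,\xi_k$ of modulus one such that $P(\xi)=0$ and $Q(\xi)\ne0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:structure}, the functions $u_{j,I}$ and $u_{j,I'}$ are linearly independent when $I\ne I'$. So in a $4$-cycle of~$F_j$ with these two directions, opposite edges have equal vectors. It follows that all copies of~$H_{j,I}$ in~$F_j$ are translates of one another. Each arrow~$d$ of~$H_{j,I}$ therefore has a well-defined vector $[d]_j\,u_{j,I}$, where $[d]_j\in\C$. A rule of gain zero now says that
\[
 \sum_{I\in S}[d_I]_j\,u_{j,I}=0.
\]
For $I=\emptyset$ we have $u_{j,I}=1$, and all graphs $F_j$ contain a common copy of~$H_\emptyset$. So for arrows of~$H_\emptyset$ the number $[d]=[d]_j$ does not depend on~$j$.

Consider the three rules of $d\to_jd'$. In each of them the two named arrows sit at opposite vertices of a square. By Lemma~\ref{lem:square}, their coefficients differ by a factor of modulus one that depends only on $j$ and on the square. Let $\xi_j$ be the product of the three factors. Then $d\to_jd'$ implies $[d']=\xi_j[d]$.

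Summing over the arrows in~(M), we obtain
\[
 P(\xi)\,[e_*]=[(v_0,v_N)]=0,\qquad Q(\xi)\,[e_*]=[(v'_0,v'_{N'})].
\]
The arrows $e_*$ and $(v'_0,v'_{N'})$ are edges, so their vectors are nonzero.
\end{proof}

For the converse we need functions that satisfy all the relations. The squares will move as antiparallelograms. Assemblies of antiparallelograms also arise from the factorization of motion polynomials; see~\cite{GKLRSV}.

Let $\pi\ne0$ be a small complex number. Let $q$ be the solution close to~$1/2$ of
\[
 q^2=\frac{\pi^2+1/4}{1+\bar\pi^2/4}.
\]
Put $(\pi_1,\pi_2,\pi_3,\pi_4)=(\pi,-\pi,q,-q)$. For $s$ on the unit circle, define
\[
 f_a=\frac{s-\pi_a}{1-\bar\pi_as},\qquad u_I=\prod_{a\in I}f_a,\qquad
 t=\frac{s^2-\pi^2}{1-\bar\pi^2s^2},\qquad g=\frac{t-1/4}{1-t/4}.
\]
All these functions have modulus one. Direct substitution gives
\begin{equation}
\label{eq:shared}
 u_{12}=t,\qquad u_{34}=\frac{1+\pi^2/4}{1+\bar\pi^2/4}\,g,
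\end{equation}
and, for $a\ne b$,
\begin{equation}
\label{eq:square}
 (\pi_b-\pi_a)-(1-\bar\pi_a\pi_b)f_a+(1-\pi_a\bar\pi_b)f_b+(\bar\pi_a-\bar\pi_b)f_af_b=0.
\end{equation}
Multiplying~\eqref{eq:square} by a suitable~$u_I$, we get a relation with nonzero coefficients on every square. On the three squares of~(M), the product of the ratios of the coefficients at the named arrows is
\[
 \xi(\pi)=
 \frac{\bar\pi_1-\bar\pi_2}{\pi_2-\pi_1}\cdot
 \frac{1-\pi_2\bar\pi_3}{-(1-\bar\pi_2\pi_3)}\cdot
 \frac{\pi_3-\pi_1}{\bar\pi_1-\bar\pi_3}
 =-\frac{\omega}{\bar\omega},
 \qquad\text{where }\omega=\bar\pi(1+\pi\bar q)(\pi-q).
\]

\begin{lemma}
\label{lem:parameter}
Let $\xi\ne-1$ have modulus one. Then $\pi$ can be chosen so that $\xi(\pi)=\xi$ and so that, in each rule of~(T), the function~$u_I$ at the new edge is a linear combination of the other four.
\end{lemma}
\begin{proof}
Let $\pi$ go once around a small circle centered at zero. The factors $1+\pi\bar q$ and $\pi-q$ stay close to $1$ and~$-1/2$. So $\xi(\pi)$ has winding number~$-2$, and it takes the value~$\xi$. If $q/\pi$ is real, then $\omega$ is real and $\xi(\pi)=-1$. Hence $q/\pi$ is not real for our choice.

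For distinct $a,b,c$, the functions $u_I$ with $I\subseteq abc$ lie in a four-dimensional space, namely that of the polynomials of degree at most three divided by $(1-\bar\pi_as)(1-\bar\pi_bs)(1-\bar\pi_cs)$. So it is enough to show that in each rule the four other functions are linearly independent.

A relation among $1$, $f_c$, $f_af_b$, and $f_af_bf_c$ has the form
\[
 \ell\cdot(1-\bar\pi_as)(1-\bar\pi_bs)=\ell'\cdot(s-\pi_a)(s-\pi_b),
\]
where $\ell$ and $\ell'$ have degree at most one. The two quadratics are coprime, so $\ell=\ell'=0$ and the relation is trivial.

A nontrivial relation among $1$, $f_1f_2$, $f_1f_3$, and $f_2f_3$ has the form
\[
 (s-q)\,n_1=(1-\bar qs)\,n_2,
\]
where $n_1\in\C s+\C(\bar\pi s^2-\pi)$ and $n_2\in\C+\C s^2$ are nonzero. Since $n_2$ vanishes at~$q$, we may assume that $n_2=s^2-q^2$. Then $n_1=-\bar qs^2+(1-|q|^2)s+q$. This forces $q/\pi=\bar q/\bar\pi$, a contradiction.
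\end{proof}

\begin{lemma}
\label{lem:complete}
Let $\xi_1,\dots,\xi_k$ have modulus one and be different from~$-1$. If $P(\xi)=0$ and $Q(\xi)\ne0$, then $G(P,Q)$ is flexible.
\end{lemma}
\begin{proof}
For each $j$ choose a parameter $\pi$ for~$\xi_j$ as in Lemma~\ref{lem:parameter}. Let $t$ run through a short arc of the unit circle, and for each~$j$ solve continuously for~$s$. We obtain functions $u_{j,I}$ of~$t$ of modulus one. By~\eqref{eq:shared}, for the four shared sets the lines $\C u_{j,I}$ are spanned by $1$, $t$, $g$, and~$tg$, whatever $j$ is.

We define the lattice by
\begin{equation}
\label{eq:lattice}
 L(\alpha)=\tfrac14+g=t+\tfrac14tg,\qquad
 L(\beta)=\ii\bigl(t-\tfrac14\bigr)=\ii\bigl(g-\tfrac14tg\bigr).
\end{equation}
Since $\frac14+g=\frac{15}{16}\,t/(1-t/4)$, we have $L(\alpha)\overline{L(\beta)}=-\frac{15}{16}\ii$. So the two periods are orthogonal and the product of their lengths is constant, as in Hart's inversor. In particular the area is nonzero.

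Next we assign to every arrow of~$H_{j,I}$ that occurs in a rule a vector in~$\C u_{j,I}$, so that the vectors of each rule add up to~$L(\gamma)$.
\begin{itemize}
\item For (L) we use the terms of~\eqref{eq:lattice}.
\item For (S) we use the relations obtained from~\eqref{eq:square}.
\item For (T) we use Lemma~\ref{lem:parameter}, giving the new edge the coefficient one.
\item For (M) we give $e_*$ the vector~$1$. An arrow~$d^i$ gets the value at~$\xi$ of the first $i$ letters of its word. Since $\xi(\pi)=\xi_j$, suitable multiples of the three square relations then satisfy each $d\to_jd'$.
\end{itemize}
All new edges receive nonzero vectors.

We now choose positions $p_{j,I}(v)\in\C u_{j,I}$ for the vertices of the books, using the same positions for all~$j$ when $I$ is shared. The arrows above have pairwise disjoint ends, except for those along the two chains in~(M). The first chain closes up because $P(\xi)=0$. The two ends of the second chain are distinct because $Q(\xi)\ne0$. So all assigned vectors can be realized. We put $o$ at zero. We then translate each chain, each other arrow, and each remaining vertex generically, so that all edges at $o$ and~$o'$ are nonzero too.

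Finally, for a vertex $x=(x_I)_I$ of~$F_j$ and for $\eta\in\Z^2$, set
\[
 p(x,\eta)=\sum_Ip_{j,I}(x_I)+L(\eta).
\]
This respects the gluing of the graphs~$F_j$ and all the rules, so it defines a placement of $G(P,Q)$ for every~$t$. Each edge vector is a nonzero constant times some~$u_{j,I}$, so its length is constant. The length $|L(\beta)|=|t-1/4|$ varies, so the placements are not all congruent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tilde f(X_0,\dots,X_m)=X_0^4f(X_1/X_0,\dots,X_m/X_0)$, and put $k=m+2$. Substitute
\[
 X_i=\bigl(\xi_{i+1}+\xi_{i+1}^{-1}\bigr)-\bigl(\xi_k+\xi_k^{-1}\bigr),\qquad 0\le i\le m.
\]
Let $P$ and $Q$ be the results of this substitution in $\tilde f$ and in~$X_0$. If $f=0$, write $P$ as $\xi_1-\xi_1$. Both are sums of polynomially many signed words of length at most four. We define $G_f=G(P,Q)$.

If $G_f$ is flexible, Lemma~\ref{lem:sound} gives real numbers $X_0,\dots,X_m$ with $\tilde f(X)=0$ and $X_0\ne0$. So $f$ has a real zero. Conversely, a real zero of~$f$ gives a zero of~$\tilde f$ with $X_0\ne0$, which we can scale so that all $|X_i|<1$. Take $\xi_k=\ii$, and choose $\xi_{i+1}$ on the unit circle with real part~$X_i/2$. None of these numbers is~$-1$, so $G_f$ is flexible by Lemma~\ref{lem:complete}. This proves~(a). Part~(b) is contained in Lemma~\ref{lem:colorings}.
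\end{proof}

Taking $f=X_1$, we get a flexible graph that has no coloring of the three kinds known to be sufficient. We conclude by showing that the fourth kind is not sufficient.

\begin{proposition}
\label{prop:example}
There is a periodic graph with eight vertex orbits that has an NBAC-coloring of type~3 and is not flexible.
\end{proposition}
\begin{proof}
Let $D$ be the union of two triangles $abc$ and $a'bc$. Take one copy of the Cartesian product of $D$ with itself for each $\eta\in\Z^2$, and identify
\[
 (a',y,\eta)\sim(a,y,\eta+\alpha),\qquad
 (x,a',\eta)\sim(x,a,\eta+\alpha),\qquad
 (b,b,\eta)\sim(c,c,\eta+\beta).
\]
Every vertex has a unique representative with $x,y\in\{a,b,c\}$ and $(x,y)\ne(b,b)$. So the result is a periodic graph with eight vertex orbits.

Let $h(a)=h(a')=1/2$, $h(b)=1$, and $h(c)=0$. The functions
\[
 \varphi(x,y,\eta)=h(y)+\eta_2,\qquad \psi(x,y,\eta)=h(x)+\eta_2
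\]
respect the identifications. Exactly one of them changes along each edge. Color an edge red if $\psi$ changes along it, and blue if $\varphi$ does. Along a walk of gain~$\gamma$, both functions change by~$\gamma_2$. So a monochromatic walk has $\gamma_2=0$, and a walk with exactly one step of some color has $\gamma_2\ne0$. Hence the coloring is $(\Q\alpha,\Q\alpha)$-admissible. Each color contains a walk of gain~$\alpha$, so the coloring is of type~3 in the sense of~\cite{Dew} as well.

Now consider a continuous path of placements with constant edge lengths. Every row and every column of the product consists of two triangles with a common edge, so it moves as a rigid body. Its two tips differ by~$L(\alpha)$, which is nonzero. Thus $|L(\alpha)|$ is constant, and after rotating the placements we may assume that $L(\alpha)$ is constant. Then no row and no column rotates, so all edge vectors are constant. Since the graph is connected, the placements are all congruent.
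\end{proof}

\end{document}
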